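# Dark photon heating of the Lyman-α forest with plasma turbulence and gas back-reaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Resonant conversion of dark photon dark matter has been proposed as the cause of the unexpectedly broad Lyman-α forest lines at $z\simeq0.1$. The proposal rests on the Landau-Zener heating rate, and the latest nonlinear plasma estimate is $10^4$ times smaller. We solve the turbulence model behind that estimate through the whole resonance and show that it deposits $5/7$ of the Landau-Zener energy. If the gas density is prescribed during the crossing, as in earlier work, the line widths are then fit by a kinetic mixing $\epsilon\simeq5.4\times10^{-15}$, and the current intergalactic heating limit tightens from $2.6\times10^{-12}$ to $4\times10^{-15}$. We also derive a sum rule that includes the response of the gas. In absorbers that expand subsonically, the heat is linear in $\epsilon$ and about a hundred times too small to explain the line widths.

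*Introduction.*—Lyman-α forest absorption lines record the temperature of the intergalactic medium (IGM), and so respond to energy injection of order 1 eV per baryon. At $z\simeq0.1$ the observed lines are wider than hydrodynamical simulations predict [1–3]. The difference calls for either unresolved gas motions or up to 6.9 eV per baryon of extra heat [2].

Bolton, Caputo, Liu and Viel [4] showed that dark photon dark matter could supply this heat. They injected the Landau-Zener (LZ) energy [5, 6] into simulated gas whenever its plasma frequency matched the dark photon mass. Their best fit, $m_{A'}=(8.4\pm0.6)\times10^{-14}\,{\rm eV}\,c^{-2}$ and $\epsilon=4.6^{+0.5}_{-0.4}\times10^{-15}$, deposits 5.3 eV per baryon in a typical absorber. The model was later tested at $z\simeq3$ [7].

The LZ prescription has since been challenged. Hook, Huang and Shalaby [8] found in one-dimensional particle simulations that the driven plasma waves create density fluctuations, which halt the resonant growth. Li, Lin, Xing and Zhang [9] showed that in two and three dimensions wave collapse keeps the absorption going. They multiplied the power absorbed at exact resonance by a duration $(H\omega)^{-1/2}$, where $H$ is the Hubble rate and $\omega$ the dark photon frequency, and obtained the current limit, $\epsilon\lesssim2.6\times10^{-12}$. At the best fit of Ref. [4], their formulas give only $2\times10^{-4}$ eV per baryon.

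In this *Letter* we calculate the heat analytically, in two steps. First we add detuning to the model of Ref. [9]. The turbulence that lowers the resonance also widens it, and most of its area survives. It is well known that linear resonance absorption does not depend on the damping mechanism [10], but here the damping is itself set by the absorbed power. Second, we let the gas respond to the heat while it crosses the resonance, which Refs. [4–9] do not. The resonant surface then behaves like a thin flame [11, 12], or like the deflagration at the critical surface of a laser target [13], and we borrow methods from those problems.

*Dark photon dark matter.*—The dark photon acts on charges as an electric field of frequency $\omega=m_{A'}c^2/\hbar$ and amplitude $\mathcal E_{\rm DP}=\epsilon(2\rho_{A'}c^2)^{1/2}$, in Heaviside units. Let $n_*$ be the electron density at which the plasma frequency $\omega_{\rm p}$ equals $\omega$, and define $x=\ln(n_*/n_{\rm e})$. The detuning is $\Omega=\omega-\omega_{\rm p}\simeq\omega x/2$.

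If $Q(x)$ is the heating power per baryon, the strength of the resonance and its value in linear theory [5, 6] are

$$\mathcal A=\int Q\,dx,\qquad \mathcal A_{\rm LZ}=\pi\epsilon^2\omega\,\frac{\rho_{A'}c^2}{n_{\rm b}}. \tag{1}$$

We write $\eta=\mathcal A/\mathcal A_{\rm LZ}$. The unheated flow changes $x$ at the rate $h=\nabla\cdot\mathbf v$, which is $3H$ for pure Hubble expansion. If this rate is prescribed, a crossing deposits $E=\eta E_{\rm LZ}$ per baryon, where $E_{\rm LZ}=\mathcal A_{\rm LZ}/|h|$.

Our benchmark is the best fit of Ref. [4], with the same cosmology and $T=1.5\times10^4$ K. Gas of overdensity 10 is then resonant at $z=0.32$, with $n_*=5.0\times10^{-6}\,{\rm cm^{-3}}$, $\omega=128\,{\rm s^{-1}}$, $H=2.6\times10^{-18}\,{\rm s^{-1}}$ and $\mathcal A_{\rm LZ}=4.3\times10^{-17}\,{\rm eV\,s^{-1}}$. We treat the plasma as unmagnetized.

*Turbulent resonance.*—Ref. [9] uses the two-component model of strong Langmuir turbulence [14]. Let $W$ be the wave energy density and $W_*=n_{\rm e}k_{\rm B}T/2$. Scattering on density fluctuations gives the uniform plasma oscillation a complex damping rate $\Gamma(1+ir)$, and wave collapse dissipates a power density $P_{\rm loss}$, where

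$$\Gamma=\frac{C_{\rm tr}\,\omega W}{2W_*},\qquad P_{\rm loss}=\alpha_D\,\omega W_*\Big(\frac{W}{W_*}\Big)^{\nu}. \tag{2}$$

In $D$ dimensions $\nu=1+D/2$. For $D=3$, Ref. [9] gives $C_{\rm tr}=0.0347$, $\alpha_3=0.0063$ and $(1+r^2)^{-1/2}=0.590$. The uniform oscillation holds a negligible share of $W$.

At our benchmark and $\Omega=0$, this model gives $\Gamma=8\times10^{-5}\,{\rm s^{-1}}$. The time $(H\omega)^{-1/2}=5\times10^7$ s is the dephasing time of an *undamped* oscillator, and it measures the duration of the resonance only if $\Gamma\ll(H\omega)^{1/2}$. Here $\Gamma$ is 4000 times larger than $(H\omega)^{1/2}$, and the detuning needs $2\times10^{11}$ s to change by $\Gamma$. The turbulence relaxes in $W/P_{\rm loss}=6\times10^6$ s, so it passes through a sequence of steady states. The heat is an integral over these states.

We assume that the closure of Ref. [9] continues to hold at $\Omega\neq0$. That is, the density fluctuations act as a stationary random medium that depends only on $W$, and whose rates all scale in proportion to $W$. The field envelope obeys the Zakharov equation [15]

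$$i\partial_t\mathcal E=\hat H(t)\,\mathcal E+\tfrac12\omega\,\mathcal E_{\rm DP}\,e^{-i\Omega t}, \tag{3}$$

where $\hat H$ contains dispersion, damping and the density fluctuations.

Let $G(t)$ be the mean amplitude for a uniform oscillation to remain uniform after a time $t$. By definition $G(0)=1$, and by the assumed scaling $G$ is a function of $\Gamma t$. Solving Eq. (3) for the uniform mode gives the absorbed power density

$$P=P_0\,{\rm Re}\!\int_0^\infty\! e^{i\Omega t}G(t)\,dt\equiv\frac{P_0}{\Gamma}\,\phi(y),\qquad y=\frac{\Omega}{\Gamma}, \tag{4}$$

with $P_0=\omega^2\mathcal E_{\rm DP}^2/4$. Fourier inversion gives $\int\phi\,dy=\pi G(0)=\pi$, whatever the shape of $\phi$. If $\Gamma$ were constant we would have $\int P\,d\Omega=\pi P_0$, which is the LZ value in Eq. (1).

Instead, $\Gamma$ adjusts until $P=P_{\rm loss}\propto\Gamma^\nu$, so that $\Gamma^{\nu+1}\propto\phi(y)$. Differentiating $\Omega=y\Gamma$ then gives

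$$P\,d\Omega=P_0\Big[\phi+\frac{y\,\phi'}{\nu+1}\Big]dy. \tag{5}$$

Suppose that $\Omega(y)$ is monotonic, so that the steady state is unique, and that $y\phi\to0$ at infinity. Integration by parts gives $\int y\phi'\,dy=-\pi$, and therefore

$$\boxed{\;\eta=\frac{\nu}{\nu+1}=\frac57\quad\text{in three dimensions.}\;} \tag{6}$$

The rate coefficients, the line shape and the strength of the drive have all dropped out.

It remains to check the two conditions. The model of Ref. [9] has $G=e^{-\Gamma(1+ir)t}$, so $\phi=1/(1+v^2)$ with $v=y-r$, and $y\phi\to0$. At $\Omega=0$ this reproduces their Eq. (14). The bracket in Eq. (5) has the sign of

$$(\nu-1)v^2-2rv+(\nu+1),$$

which is positive for all $v$ if $r^2<\nu^2-1$. This holds, since $r^2=1.87$ and $\nu^2-1=5.25$.

The result depends only weakly on the collapse law. Any loss that grows at least linearly with $W$ gives $1/2\le\eta\le1$, provided the line has one peak and the steady state is unique. Moreover, in the model of Ref. [9], $\eta=0.51$ is accumulated at detunings where the turbulence is at least as strong as at $\Omega=0$. Both statements are derived in the Supplemental Material.

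*Gas response.*—The broadened line is still narrow, with a width of order $10^{-6}$ in $x$. A very small thermal expansion can therefore move the gas off resonance, and we must ask whether $dx/dt$ can be prescribed at all.

Let $L=|\nabla\ln n_{\rm e}|^{-1}$ in the unheated flow. The resonant surface moves through the gas at speed $u=|h|L$, with Mach number $M=u/c_{\rm s}$. The heated layer is a few parsecs thick, so we treat it as a steady planar front. We linearize the two-temperature fluid equations with electron conduction [16], while keeping the full dependence of $Q$ on $x$.

We measure heat in units of the enthalpy per baryon, $\mathcal H=5p/2n_{\rm b}$, which is 5.5 eV at the benchmark. Thus $F=Q/\mathcal H$, $a=\mathcal A/\mathcal H$ and $q=E/\mathcal H=\int F\,dt$. The Supplemental Material shows that a gas element obeys

$$\dot x(t)=h+\int k(t-t')\,F(t')\,dt'. \tag{7}$$

The kernel $k$ everywhere has the sign of $\alpha\equiv1-M^2$. Its even part, $\kappa(t)=|k(t)+k(-t)|/2$, decreases with $|t|$. Multiplying Eq. (7) by $F$ and integrating over a crossing gives the sum rule

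$$a=|h|\,q+{\rm sgn}(\alpha h)\iint F(t)\,\kappa(t-t')\,F(t')\,dt\,dt'. \tag{8}$$

Earlier work keeps only the first term on the right. The second separates two regimes.

If $\alpha h>0$, the gas is expanding with a subsonic front, or contracting with a supersonic one. Heating then speeds up the crossing. Let

$$q_0(\kappa)=\frac{2a}{|h|+\sqrt{h^2+4a\kappa}} \tag{9}$$

be the positive root of $|h|q+\kappa q^2=a$. Suppose that all but a part $a_{\rm tail}$ of the line lies in a window of width $\delta$ in $x$. Then, for any line shape and any time $t_0>0$,

$$q_0\big(\kappa(0)\big)\;\le\;q\;\le\;q_0\big(\kappa(t_0)\big)+\frac{\delta}{t_0\,\kappa(t_0)}+\frac{a_{\rm tail}}{|h|}. \tag{10}$$

The two bounds meet for a thin line. The prescribed-density result is recovered only if $a\kappa\ll h^2$. In the opposite limit $q\simeq(a/\kappa)^{1/2}$, which is linear in $\epsilon$.

If $\alpha h<0$, heating slows down the crossing. Eq. (8) then gives $q\ge a/|h|$, that is,

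$$E\ge\eta E_{\rm LZ}. \tag{11}$$

The gas may also stall on resonance, but Eq. (11) still holds. Since $\int k\,dt=1/\alpha$, a total heat $q$ can delay the crossing by at most $q/|\alpha h|$, so stalled gas keeps absorbing.

*Results.*—We first give the results at prescribed density, where they can be compared directly with earlier work. Eq. (6) preserves the dependence of the LZ heat on mass, mixing, density and expansion rate. The simulations of Ref. [4] therefore carry over under $\epsilon^2\to5\epsilon^2/7$, and their best fit becomes

$$m_{A'}=(8.4\pm0.6)\times10^{-14}\,{\rm eV}\,c^{-2},\qquad \epsilon=5.4^{+0.6}_{-0.5}\times10^{-15}. \tag{12}$$

The errors are those of the original fit. The rise in temperature during the crossing adds an uncertainty of up to about 20% in $\epsilon$ (see the Supplemental Material).

Next we impose the budget used in Ref. [9], 1 eV per baryon for gas at the mean density over $2\le z\le6$. Across this range $E_{\rm LZ}=1.1\times10^{29}\epsilon^2$ eV, so $\eta=5/7$ gives $\epsilon\le3.6\times10^{-15}$. Keeping only $\eta=0.51$ gives $4.2\times10^{-15}$. We therefore quote

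$$\epsilon\lesssim4\times10^{-15}\quad\text{for}\quad m_{A'}=(0.9\text{–}3.2)\times10^{-13}\,{\rm eV}\,c^{-2}. \tag{13}$$

This is more than 600 times stronger than the limit of Ref. [9], with the same turbulence model and the same budget. At $z=2$ and $T=10^4$ K, such gas expands with $M\simeq4\,(L/100\,{\rm kpc})$. For $L\gtrsim25$ kpc Eq. (11) applies, so the response of a planar front does not weaken the limit.

The low-redshift absorbers are different. At the benchmark $c_{\rm s}=18.7\,{\rm km\,s^{-1}}$ and

$$M=0.43\,\frac{|h|}{H}\,\frac{L}{100\,{\rm kpc}}. \tag{14}$$

Expanding gas whose overdensity is not falling has $h\le3H$, so its front is subsonic whenever $L<78$ kpc. For $h=H$ the condition is $L<230$ kpc. Absorbers are about 100 kpc across [4], so subsonic fronts are to be expected among them.

For $M=0.5$ we find $\kappa(0)=1.3\times10^{-13}\,{\rm s^{-1}}$, so $a\kappa/h^2\simeq10^4$ even for $h=3H$. The table compares the predictions at the benchmark, with $h=3H$.

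| Treatment | Heat per baryon |
|---|---|
| Landau-Zener (Ref. [4] quotes 5.3 eV) | 5.5 eV |
| Formulas of Ref. [9] | $2\times10^{-4}$ eV |
| Full turbulent line, prescribed density, Eq. (6) | 3.9 eV |
| With gas response at $M=0.5$, Eq. (10) | 0.036–0.051 eV |

For a thin line, anywhere in the regime $\alpha h>0$,

$$E\le\frac{0.04\,{\rm eV}}{\min(M,1)}\;\frac{\epsilon}{4.6\times10^{-15}}. \tag{15}$$

At $M=0.5$, even $\epsilon=5\times10^{-14}$ yields only about 0.4 eV.

The absorbing layer is thinner than the electron mean free path, so the heat may be deposited nonlocally. As a generous test, we spread it over the photon free-free absorption length, 34 pc, which is about 650 electron mean free paths. The benchmark heat rises only to 0.17 eV. Nor does the suppression depend on the front being flat or steady. For $M\ll1$, the Supplemental Material gives a bound for arbitrary three-dimensional density fields with limited gradients.

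*Conclusions.*—Within the turbulence model of Ref. [9], plasma nonlinearity removes only $2/7$ of the LZ heat. At the level of approximation used in all earlier work, this restores the dark photon interpretation of the $z\simeq0.1$ line widths and strengthens the current heating limit by nearly three orders of magnitude. The response of the gas can matter much more. Subsonically expanding absorbers receive about 1% of the heat assigned to them in Ref. [4]. Any dark photon explanation at these couplings must therefore rely on gas with $\alpha h<0$, or on density structure near the kiloparsec scale.

Two questions remain open. First, Eq. (6) is exact for a phenomenological closure, which Ref. [9] tested only in two dimensions and at zero detuning. Repeating those simulations at fixed nonzero detunings would test our prediction $\eta=2/3$ for $D=2$. Second, gas that stalls on the flank of a steep heating function is thermally unstable [17], and we have not followed this instability. Eq. (11) is established only for steady planar fronts with small perturbations, so Eqs. (12) and (13) could still be changed by the gas dynamics. A definitive fit will need simulations that treat the two regimes separately.

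## Supplemental Material

Here we derive the auxiliary results used in the main text and list the numerical inputs.

*Properties of the line.*—Let $\nu=d\ln P_{\rm loss}/d\ln W$ vary between $\nu_1$ and $\nu_2$, and let $\phi$ have a single peak at $y_{\rm p}$. The balance $\Gamma P_{\rm loss}=P_0\phi$ makes $\Gamma$, and hence $\nu$, a function of $\phi$ alone. Eq. (5) still holds, and $\int\phi'/(\nu+1)\,dy=0$. We may therefore replace $y\phi'$ by $(y-y_{\rm p})\phi'$, which is nonpositive and integrates to $-\pi$. Hence

$$\frac{\nu_1}{\nu_1+1}\le\eta\le\frac{\nu_2}{\nu_2+1}. \tag{S1}$$

For the Lorentzian line, $W$ is at least its value at $\Omega=0$ when $|v|\le|r|$. Integrating Eq. (5) over this range gives

$$\eta_{\rm core}=\frac{2}{\pi(\nu+1)}\Big[\nu\arctan|r|+\frac{|r|}{1+r^2}\Big]=0.51. \tag{S2}$$

In the wings $|x|\simeq x_{\rm w}|v|^{3/7}$, where $x_{\rm w}=2\Gamma_{\max}/\omega=1.7\times10^{-6}$ at the benchmark. The two wings beyond $|v|$ contribute $6/(7\pi|v|)$ to $\eta$. A window $\delta=2\times10^{-4}$ therefore omits only $2\times10^{-5}\mathcal A_{\rm LZ}$.

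If $T$ rises during the crossing, Eq. (2) gives $\Gamma^{7/2}\propto\phi/T$. Eq. (5) then gains a term $-\tfrac27P_0\,y\phi\,d\ln T$. Since $|y\phi|\le(|r|+\sqrt{1+r^2})/2=1.53$, we have

$$|\Delta\eta|\le0.14\ln(T_{\rm final}/T_{\rm initial}). \tag{S3}$$

This is 0.2 if 5.3 eV per baryon goes entirely to the electrons, and 0.09 for the 1 eV budget at $T=10^4$ K.

*The response kernel.*—Let $\xi=-\delta n/n$, so that $\dot x=h+\dot\xi$. Let $\theta_{\rm e}$ and $\theta_{\rm i}$ be the fractional temperature perturbations, $f$ the electron share of the pressure, and $\gamma=5/3$. We neglect viscosity and ion conduction, which are smaller than electron conduction by $(m_{\rm e}/m_{\rm p})^{1/2}$.

For a disturbance moving at speed $u$, conservation of mass and momentum gives $\delta p/p=-\gamma M^2\xi$. The equation of state then reads

$$f\theta_{\rm e}+(1-f)\theta_{\rm i}=b\,\xi,\qquad b=1-\gamma M^2. \tag{S4}$$

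The energy equations are

$$f\big(\tfrac32\dot\theta_{\rm e}+\dot\xi\big)=\tfrac52\big(\tau\ddot\theta_{\rm e}+F\big)-J,\qquad(1-f)\big(\tfrac32\dot\theta_{\rm i}+\dot\xi\big)=J. \tag{S5}$$

Here $J=3f(1-f)(\theta_{\rm e}-\theta_{\rm i})/2t_{\rm e}$, where $t_{\rm e}$ is the electron-ion equilibration time. Also $\tau=\chi/u^2$, where $\chi$ is the thermal diffusivity at constant pressure.

Adding the two equations gives $\alpha\dot\xi=\tau\ddot\theta_{\rm e}+F$. With $d/dt\to s$, the ion equation and Eq. (S4) give

$$\theta_{\rm e}=\frac{b+Bst_{\rm e}}{1+st_{\rm e}}\,\xi,\qquad B=b+\frac{\gamma\alpha(1-f)}{f}.$$

The bounded solution is thus Eq. (7), with a kernel whose transform is

$$\hat k(s)=\frac{1+st_{\rm e}}{\mathcal D(s)},\qquad\mathcal D=\alpha(1+st_{\rm e})-\tau s\,(b+Bst_{\rm e}). \tag{S6}$$

We exclude the isolated values $\alpha=0$ and $B=0$.

Take $\alpha>0$. Then $\mathcal D(0)=\alpha>0$ and $\mathcal D(-1/t_{\rm e})=-\tau(B-b)/t_{\rm e}<0$. One root $s_1$ therefore lies in $(-1/t_{\rm e},0)$, and the other, $s_2$, is real and lies outside this interval. Also $\mathcal D'(s_1)=-\mathcal D'(s_2)>0$. The residues are $R_j=(1+s_jt_{\rm e})/\mathcal D'(s_j)$.

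A negative root has $R_j>0$ and contributes $R_je^{s_jt}$ to $k$ at $t>0$. A positive root has $R_j<0$ and contributes $-R_je^{s_jt}$ at $t<0$. Hence $k\ge0$. For $\alpha<0$ the same argument applies to $-\mathcal D$. In both cases

$$\kappa(t)=\tfrac12\sum_j|R_j|\,e^{-|s_jt|},\qquad\kappa(0)\ge\tfrac12|R_1+R_2|=\frac{1}{2\tau|B|}. \tag{S7}$$

*Bounds on the heat.*—Let $\alpha h>0$, so that $x$ is monotonic and $|\dot x|=|h|+|k|*F$. The lower bound in Eq. (10) follows from Eq. (8) and $\kappa(t)\le\kappa(0)$. Because $|\dot x|\ge|h|$, the heat absorbed outside the window is at most $a_{\rm tail}/|h|$.

Let the gas be inside the window for $t_1\le t\le t_2$. The integrals of $|k|$ over $(-t_0,0)$ and over $(0,t_0)$ add up to at least $2t_0\kappa(t_0)$. Suppose the first is the larger; the other case is its mirror image.

Each unit of heat absorbed between $t_1+t_0$ and $t_2$ then advances $x$ by at least $t_0\kappa(t_0)$ while the gas is inside the window. The total advance there is $\delta$, so this heat is at most $\delta/[t_0\kappa(t_0)]$.

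The remaining heat $q_1$ is absorbed within an interval no longer than $t_0$. All terms in Eq. (8) are positive, so $|h|q_1+\kappa(t_0)q_1^2\le a$, and $q_1\le q_0(\kappa(t_0))$. Adding the three contributions proves Eq. (10).

*Numerical inputs.*—For ionized primordial gas $f=0.518$, so $B=2.55-3.22M^2$. With a Coulomb logarithm of 30, the transport coefficients of Ref. [16] give $\chi=5.0\times10^{24}\,{\rm cm^2\,s^{-1}}$ and $t_{\rm e}\simeq1.5\times10^{12}$ s. Eq. (6) gives $a=5.6\times10^{-18}\,{\rm s^{-1}}$.

For $M=0.5$ we have $\tau=5.75\times10^{12}$ s. In units of $10^{-12}\,{\rm s^{-1}}$,

$$(s_1,s_2)=(-0.309,\ 0.161),\qquad(|R_1|,|R_2|)=(0.076,\ 0.175).$$

The table uses $\delta=2\times10^{-4}$ and $t_0=1.5\times10^{12}$ s. Eq. (15) follows from $q_0\le(a/\kappa)^{1/2}$ and Eq. (S7), which give $E\le\mathcal H(2a\chi|B|)^{1/2}/u$.

Depositing the heat with a two-sided exponential profile of length $\lambda$ convolves $k$ with that profile. This preserves the properties used above, and replaces $|R_j|$ by $|R_j|/(1+|s_j|\lambda/u)$ in $\kappa(0)$. For $\lambda=34$ pc we obtain $\kappa(0)=5.7\times10^{-15}\,{\rm s^{-1}}$ and $E=0.17$ eV.

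*Arbitrary geometry.*—For $M\ll1$, with a single temperature and a uniform rate $h>0$, the linearized energy equation is

$$\partial_tx=\chi\nabla^2x+F(x)+h. \tag{S8}$$

Let $F\ge0$ be Lipschitz and vanish for $|x|\ge\delta/2$, and let $|\nabla x|\le1/L$ initially. If $x_0$ is the solution with $F=0$, then $x-x_0$ is the fractional temperature excess. We show that

$$x-x_0\le S+\delta+\frac{6\sqrt{\chi t}}{L},\qquad S=\frac{\sqrt{2a\chi}}{hL}. \tag{S9}$$

Fix a time $t$ and a point, taken as the origin, with initial value $x_{\rm in}$. Set $\ell=\sqrt{3\chi t}$, $h'=h+3\chi/(\ell L)$ and $\beta=\chi/(h'L)^2$. Let $Y(\sigma)$ solve

$$(h/h')\,Y'-\beta Y''=h+F(Y),$$

with $Y'=h'$ above the window, and translate it so that $Y-h'\sigma\to x_{\rm in}$ as $\sigma\to-\infty$. Then $Y'\ge h'$ everywhere.

Multiplying by $Y'$ and integrating across the window shows that $Y'-h'\le(2a/\beta)^{1/2}$ on entry. Before entry, $Y'-h'$ is proportional to $e^{h\sigma/h'\beta}$. In that range, therefore, $Y''\ge0$ and $Y\le x_{\rm in}+h'\sigma+S$.

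Let $d$ be the distance from the origin. Define $\varrho=d$ for $d\ge\ell$, and $\varrho=(d^2+\ell^2)/2\ell$ otherwise. Then $\varrho\ge d$, $|\nabla\varrho|\le1$ and $\nabla^2\varrho\le3/\ell$. The function $X=Y(t'+\varrho/h'L)$ is at least $x$ at $t'=0$, and it satisfies

$$\partial_{t'}X-\chi\nabla^2X\ge h+F(X)+\beta\,(1-|\nabla\varrho|^2)\,Y''.$$

The last term vanishes for $d\ge\ell$. It is nonnegative for $d<\ell$ as long as $X<-\delta/2$ there, which holds up to time $t$ if

$$x_{\rm in}+ht+2\sqrt{3\chi t}/L+S<-\delta/2.$$

In that case the comparison principle gives $x<-\delta/2$ at the origin, so there is no absorption at that point.

The heat kernel gives $x_0\ge x_{\rm in}+ht-4\sqrt{\chi t/\pi}/L$. Wherever absorption does occur, $x\le\delta/2$ and the previous inequality is violated. Eq. (S9) therefore holds at all such points, since $2\sqrt3+4/\sqrt\pi<6$. Elsewhere $x-x_0$ obeys the heat equation, and the maximum principle extends the bound to all of space.

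For $h=H$, $L=100$ kpc and $t=H^{-1}$, Eq. (S9) limits the temperature excess to 4%. The heating found in Ref. [4] corresponds to about 160%.
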